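\documentclass{amsart}
\usepackage{amssymb, mathrsfs, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{untheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathscr{B}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\kst}[1]{\mathrm{K}_0(\mathrm{Stack}_{#1})}
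\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Motivic class of $\B\PSO_n$]{The motivic class of the classifying stack \\ of the adjoint orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PSO_n$ be the split adjoint group of type $D_{n/2}$ over a field of characteristic not $2$. We prove that $\{\B\PSO_n\}=\{\PSO_n\}^{-1}$ in the Grothendieck ring of stacks whenever $n$ is not divisible by $8$. For the remaining $n$, we reduce this formula to a finite list of groups that depends only on the $2$-adic valuation of $n$. The proofs rest on a decomposition of the Grothendieck ring according to the index of a Brauer class.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An algebraic stack $X$ of finite type over a field $k$, with affine stabilizers, has a class $\{X\}$ in Ekedahl's Grothendieck ring $\kst{k}$ \cite{Ek1}. Classes add along stratifications and multiply along products, and a vector bundle of rank $r$ over $X$ has class $\LL^r\{X\}$, where $\LL=\{\bA^1\}$. Among the most basic elements of this ring are the classes $\{\B G\}$ of classifying stacks of linear algebraic groups. Computing them is a counterpart of Noether's problem on the rationality of fields of invariants (see \cite[Section 6]{Ek2}).

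If $G$ is connected, the $G$-torsor $\Spec k\to \B G$ suggests the formula
\begin{equation}\label{eq:formula}
\{\B G\}=\{G\}^{-1}.
\end{equation}
It holds when $G$ is special. For other groups there is no formal reason why it should, and Scavia \cite{Sc} has found a non-split torus for which it fails.

Formula \eqref{eq:formula} was proved for $\PGL_2$ and $\PGL_3$ by Bergh \cite{Be}, for $\SO_n$ by Dhillon--Young ($n$ odd) \cite{DY} and Talpo--Vistoli (all $n$) \cite{TV}, and for $G_2$, $\Spin_7$ and $\Spin_8$ by Pirisi--Talpo \cite{PT}. These proofs stratify a small linear representation of $G$ into pieces with known stabilizers.

In this paper we consider the split adjoint group $\PSO_n=\SO_n/\mu_2$, for even $n\geq 4$. Neither the vector representation nor the half-spin representations descend to this group. Its torsors are central simple algebras of degree $n$ with an orthogonal involution and a trivialization of the discriminant, and the algebra need not be split. Our main result is the following.

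\begin{untheorem}
Let $k$ be a field of characteristic not $2$, and let $n\geq 4$ be even and not divisible by $8$. Then $\{\B\PSO_n\}=\{\PSO_n\}^{-1}$ in $\kst{k}$.
\end{untheorem}

In other words, \eqref{eq:formula} holds for the split adjoint group of type $D_\ell$ whenever $4\nmid \ell$. For $n$ divisible by $8$, we express $\{\B\PSO_n\}$ through the classes of finitely many classifying stacks, which depend only on the power of $2$ dividing $n$ (Theorem \ref{thm:reduction}). For instance, if \eqref{eq:formula} holds for $\PSO_8$ and $\PSO_{24}$, then it holds for $\PSO_n$ for every $n$ not divisible by $16$ (Corollary \ref{cor:reduction}).

Instead of stratifying a representation, we fix the Brauer class $\alpha$ of the algebra and study the stack $\B_\alpha\SO_n$ of $\alpha$-twisted $\SO_n$-torsors. We attach to $\alpha$ a sequence of orthogonal idempotents of the Grothendieck ring. On the factor cut out by the $j$-th one, we may compute as if $\alpha$ were the class of an algebra of degree $2^j$ that remains a division algebra over every field extension. This allows us to diagonalize hermitian forms. What is left is a double cover of a product of spaces of symmetric elements, and the key step (Lemma \ref{lemma:product}) removes the factors two at a time. It works in every degree, because an element of a division algebra of $2$-power degree either generates a maximal subfield or has square reduced norm. Finally we let $\alpha$ vary again.

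Several ingredients have classical sources. The recursion in Lemma \ref{lemma:gram} is modelled on MacWilliams' count of symmetric matrices over a finite field \cite{Ma}. The factorization of a matrix into two symmetric ones goes back to Frobenius, and its description by linear equations is in \cite{TZ}. The first of our idempotents reflects the fact that a Severi--Brauer variety splits over itself, which Koll\'ar \cite{Ko} used to study conics in the Grothendieck ring.

These results fall short of the problem that motivates \cite{PT}. There it is predicted that \eqref{eq:formula} fails for $\Spin_n$ when $n\geq 15$, in parallel with Merkurjev's conjecture on Noether's problem for spin groups (see \cite{RS}). We do not decide either question, and we prove nothing about the half-spin groups. Among the adjoint groups of type $D$, the first case that we leave open is $\PSO_8$.

\subsection*{Notations and conventions}
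All fields have characteristic different from $2$. A \emph{stack} over a field is an algebraic stack of finite type with affine stabilizers, and a \emph{point} of a stack is a point with values in a field. The groups $\SO_n$ and $\PSO_n$ are split. We set
$$
\Lambda=\bZ[\LL,\ \LL^{-1},\ (\LL^i-1)^{-1} : i\geq 1]\subset \mathbb{Q}(\LL),
$$
and regard each ring $\kst{K}$ as a $\Lambda$-algebra. Coefficients in $\Lambda$ are called \emph{universal} if they depend neither on the field nor on the Brauer class under consideration.

\section{Preliminaries}

\subsection{The Grothendieck ring of stacks}

By \cite[Theorem 1.2]{Ek1}, the ring $\kst{K}$ is obtained from the Grothendieck ring of $K$-varieties by inverting $\LL$ and all the $\LL^i-1$. As a consequence, identities can be checked fiber by fiber. This is well known for varieties, and we record it in the form that we need.

\begin{lemma}\label{lemma:fiber}
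Let $X_i\to S$ be finitely many morphisms of stacks over $K$, and let $\lambda_i\in\Lambda$. Suppose that $\sum_i\lambda_i\{X_{i,s}\}=0$ in $\kst{K'}$ for every point $s\in S(K')$. Then $\sum_i\lambda_i\{X_i\}=0$ in $\kst{K}$.
\end{lemma}

\begin{proof}
Every stack is stratified by quotients $[U/\GL_N]$ with $U$ a variety \cite[Proposition 3.5.9]{Kr}, and passing to a $\GL_N$-torsor multiplies classes by $\{\GL_N\}\in\Lambda^\times$. Applying this first to $S$ and then to the $X_i$, we may assume that they are all varieties.

Consider the relation at a generic point of $S$. After multiplication by a unit of $\Lambda$, it holds in the Grothendieck ring of varieties, so it follows from finitely many isomorphisms and scissor relations. These spread out to a non-empty open subset of $S$, and we conclude by noetherian induction.
\end{proof}

\begin{corollary}\label{cor:fiber}
Let $X$ be a stack over $K$.
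\begin{enumerate}[\rm (a)]
\item If $w\in\kst{K}$ vanishes in $\kst{K'}$ whenever $X(K')\neq\emptyset$, then $w\cdot\{X\}=0$.
\item If $A$ is a central simple $K$-algebra and $Y\to X$ is a $\GL_1(A)$-torsor, then $\{Y\}=\{\GL_1(A)\}\{X\}$. In particular $\{\B\GL_1(A)\}=\{\GL_1(A)\}^{-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), write $w=\sum\lambda_i\{Z_i\}$ and apply the lemma to $Z_i\times X\to X$. For (b), the fibers of $Y\to X$ and of $\GL_1(A)\times X\to X$ are isomorphic by Hilbert's Theorem 90.
\end{proof}

If $G$ is a split reductive group, the Bruhat decomposition gives $\{G\}=p_G(\LL)$, where $p_G\in\Lambda^\times$ is the polynomial with $p_G(q)=|G(\bF_q)|$ (see \cite[Proposition 2.1]{BD}). For example
$$
\{\PSO_{2\ell}\}=\LL^{\ell(\ell-1)}(\LL^\ell-1)\prod_{i=1}^{\ell-1}(\LL^{2i}-1).
$$

\begin{proposition}[{\cite{DY,TV}}]\label{prop:so}
For every $n$ we have $\{\B\SO_n\}=\{\SO_n\}^{-1}$. \qed
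\end{proposition}

\begin{corollary}\label{cor:small}
For $d=1,2,4$, the class $\{\B(\GL_d/\mu_2)\}$ is given by a universal element of $\Lambda$.
\end{corollary}

\begin{proof}
We have $\GL_1/\mu_2\cong\gm$. For even $d$, the determinant makes $\B(\SL_d/\mu_2)$ a $\gm$-torsor over $\B(\GL_d/\mu_2)$, so that
\begin{equation}\label{eq:sl}
\{\B(\SL_d/\mu_2)\}=(\LL-1)\{\B(\GL_d/\mu_2)\}.
\end{equation}
Now use $\SL_2/\mu_2\cong\SO_3$ and $\SL_4/\mu_2\cong\SO_6$.
\end{proof}

The next statement plays the role of \cite[Corollary 2.4]{PT}. It spares us from keeping track of coefficients.

\begin{proposition}\label{prop:count}
Let $G_i$ be finitely many split reductive groups, and let $\lambda,\lambda_i\in\Lambda$. If $\sum_i\lambda_i\{\B G_i\}=\lambda$ over every field, then $\sum_i\lambda_i\,p_{G_i}^{-1}=\lambda$ in $\Lambda$.
\end{proposition}

\begin{proof}
Counting points, weighted by automorphisms, is a ring homomorphism $\kst{\bF_q}\to\mathbb{Q}$. It sends $\LL$ to $q$, and by Lang's theorem it sends $\{\B G_i\}$ to $p_{G_i}(q)^{-1}$. So the two rational functions agree at every odd prime power.
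\end{proof}

\subsection{Twisted classifying stacks}\label{sec:twisted}

Let $G$ be a linear algebraic group with a chosen central subgroup $\mu_2$, and put $\overline{G}=G/\mu_2$. For $\GL_d$ and $\SO_n$ the subgroup is always $\{\pm 1\}$. Let $\alpha\in H^2(K,\mu_2)=\Br(K)[2]$, and let $\cG$ be a $\mu_2$-gerbe over $K$ with class $\alpha$. An \emph{$\alpha$-twisted $G$-torsor} is a $G$-torsor on $\cG$ on which the inertia group $\mu_2$ acts through the chosen inclusion in $G$. These form a stack $\B_\alpha G$ over $K$, which is a form of $\B G$, and there is a natural map $\B_\alpha G\to\B\overline{G}$. More generally, if $\cX=[Y/\overline{G}]$ for an affine $\overline{G}$-variety $Y$, we set
$$
\cX_\alpha=\cX\times_{\B\overline{G}}\B_\alpha G.
$$

Let $H$ be a second group with a central $\mu_2$, and let $G\circ H$ be the quotient of $G\times H$ by the diagonal $\mu_2$. For an $\overline{H}$-torsor $\xi$ over a field, denote by $\alpha(\xi)$ the class of the gerbe of its liftings to $H$. Since $G\times H=(G\circ H)\times_{\overline{H}}H$, the fiber of
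\begin{equation}\label{eq:double}
[Y/(G\circ H)]\longrightarrow\B\overline{H}
\end{equation}
over $\xi$ is $\cX_{\alpha(\xi)}$. Symmetrically, the fiber of $[Y/(G\circ H)]\to\cX$ over a point with underlying $\overline{G}$-torsor $\xi$ is $\B_{\alpha(\xi)}H$.

The stack $\B_\alpha\GL_d$ classifies $\alpha$-twisted vector bundles of rank $d$ (see \cite{Li}). It has a $K$-point if and only if $d$ is a multiple of the index $\ind\alpha$, which is a power of $2$. If $W$ is such a point, then $A=\End(W)$ is a central simple algebra of degree $d$ and class $\alpha$, and $\B_\alpha\GL_d\cong\B\GL_1(A)$. The inertia acts trivially on tensors of even degree in $W$, so these form ordinary $K$-vector spaces.

\subsection{Hermitian matrices}\label{sec:hermitian}

Suppose that $\ind\alpha=d\geq 2$. Let $W$ be a twisted bundle of rank $d$, so that $D=\End(W)$ is a division algebra and every non-zero bilinear form on $W$ is non-degenerate. Fix a non-zero symmetric form $b_0$, with adjoint involution $\sigma$ on $D$. We denote by $S\subset D$ the affine space of symmetric elements and by $S^\times$ the open subset of invertible ones, and we put
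$$
s=\dim S=d(d+1)/2.
$$
Fix also a generator of $\det W$, and set $c=(-1)^{d/2}\det b_0\in K^\times$. A non-zero alternating form on $W$ differs from $b_0$ by an element of $D^\times$, and its determinant is the square of its Pfaffian. Hence
\begin{equation}\label{eq:c}
c\in(-1)^{d/2}\cdot\Nrd(D^\times)\cdot K^{\times 2}.
\end{equation}

For $m,j\geq 0$, let $N(m,j)$ be the variety of tuples $(h,s_1,\dots,s_j,\mu)$, where $h$ is an invertible hermitian $m\times m$ matrix over $(D,\sigma)$, the $s_i$ lie in $S^\times$, and $\mu\in\gm$ satisfies
$$
\mu^2=c^{m+j}\Nrd(h)\Nrd(s_1)\cdots\Nrd(s_j).
$$
We write $X_j=N(0,j)$. In particular $X_0$ consists of two rational points.

A reduction of $W^{\oplus m}$ to the split group $\SO_{dm}$ consists of a non-degenerate symmetric form $b$ and a square root of $(-1)^{dm/2}\det b$. Comparing $b$ with $b_0^{\oplus m}$ identifies the variety of reductions with $N(m,0)$. Thus $\B_\alpha\SO_{dm}\cong[N(m,0)/\GL_m(D)]$, and by Corollary \ref{cor:fiber}
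\begin{equation}\label{eq:quot}
\{\B_\alpha\SO_{dm}\}=\{N(m,0)\}\cdot\{\GL_m(D)\}^{-1}.
\end{equation}

\section{The class of $\B\PSO_n$ for $n$ not divisible by $8$}

The goal of this section is the theorem stated in the introduction.

\begin{theorem}\label{thm:main}
If $n\geq 4$ is even and $8\nmid n$, then $\{\B\PSO_n\}=\{\PSO_n\}^{-1}$ in $\kst{k}$.
\end{theorem}

\subsection{General setup}\label{sec:setup}

By a \emph{family} we mean a choice of an element $z(\alpha)\in\kst{K}$ for every extension $K$ of $k$ and every $\alpha\in\Br(K)[2]$, compatible with field extensions. Examples are $\{\B_\alpha\SO_n\}$ and
$$
y_d(\alpha)=\{\B_\alpha\GL_d\}.
$$
For $d=1,2,4,\dots$ we define families $\eta_d$ and $\varepsilon_d$ recursively by
$$
\eta_1=1,\qquad \varepsilon_d=(\LL^{d^2}-1)\,y_d\,\eta_d,\qquad \eta_{2d}=\eta_d-\varepsilon_d,
$$
so that $1=\varepsilon_1+\varepsilon_2+\varepsilon_4+\dots+\varepsilon_d+\eta_{2d}$. From now on $d$ and $e$ denote powers of $2$.

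\begin{lemma}\label{lemma:idem}
The following statements hold.
\begin{enumerate}[\rm (i)]
\item If $\ind\alpha<d$, then $\eta_d(\alpha)=0$.
\item If $X$ is a stack over $K$ such that $\ind\alpha_{K'}<d$ whenever $X(K')\neq\emptyset$, then $\eta_d(\alpha)\{X\}=0$.
\item If $z$ is a family such that $\eta_d(\alpha)z(\alpha)=0$ for all $\alpha$ of index $d$, then $\varepsilon_d z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $d$, (ii) follows from (i) by Corollary \ref{cor:fiber}(a). We prove (i) by induction, the case $d=1$ being empty. Assume (i) and (ii) for $d$, and let $\ind\alpha<2d$. Then $\alpha$ is the class of an algebra $A$ of degree $d$. Over a field where $A$ has a non-zero element that is not invertible, the index is less than $d$. By (ii), the variety of such elements is killed by $\eta_d$, whence
$$
\eta_d\{\GL_1(A)\}=\eta_d\,(\LL^{d^2}-1).
$$
Multiplying by $y_d=\{\GL_1(A)\}^{-1}$ gives $\eta_d=\varepsilon_d$, that is, $\eta_{2d}=0$.

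For (iii), the index divides $d$ at every point of $\B_\alpha\GL_d$. So $\eta_dz$ vanishes at all these points, either by assumption or by (i). Corollary \ref{cor:fiber}(a) gives $y_d\eta_dz=0$.
\end{proof}

By (ii) we have $y_d\eta_{2d}=0$. It follows that the $\varepsilon_d$ are orthogonal idempotents.

When $\alpha$ has index $d$, with division algebra $D$, we write
$$
u\equiv v\quad\text{for}\quad\eta_d(\alpha)\,(u-v)=0.
$$
We call a stack \emph{negligible} if $D$ fails to be a division algebra at each of its points. We will use two rules throughout.
\begin{itemize}
\item A negligible stack has class $\equiv 0$.
\item A congruence between stacks over a common base may be checked on fibers, and only at those points of the base where $D$ remains a division algebra.
\end{itemize}
The first is Lemma \ref{lemma:idem}(ii). The second follows by applying Lemma \ref{lemma:fiber} to the relation multiplied by $\eta_d$, which vanishes at all other points.

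Here is a first example. Call a vector of $D^m$ \emph{unimodular} if it is the first column of an invertible matrix. The non-zero vectors that are not unimodular form a negligible variety. Choosing the columns of a matrix one at a time, we find
\begin{equation}\label{eq:gl}
\{\GL_m(D)\}\equiv\prod_{i=0}^{m-1}\bigl(\LL^{d^2m}-\LL^{d^2i}\bigr)\in\Lambda^\times.
\end{equation}

\begin{lemma}\label{lemma:span}
Each $\varepsilon_d$ is a universal $\Lambda$-linear combination of the $y_e$ with $e\leq d$.
\end{lemma}

\begin{proof}
Since $y_d\eta_{2d}=0$, we have $y_d=\sum_{e\leq d}\varepsilon_ey_d$. By \eqref{eq:gl} in index $e$ and Lemma \ref{lemma:idem}(iii), $\varepsilon_ey_d$ is the product of $\varepsilon_e$ and a universal unit of $\Lambda$. So the $y_d$ are obtained from the $\varepsilon_e$ by an invertible triangular matrix.
\end{proof}

The next proposition turns relations among twisted stacks into relations over $k$.

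\begin{proposition}\label{prop:integrate}
Let $\cX_i=[Y_i/\overline{G}_i]$ be finitely many stacks over $k$ as in {\rm(\ref{sec:twisted})}, and let $\lambda_i\in\Lambda$. If the family $\sum_i\lambda_i\{\cX_{i,\alpha}\}$ is zero, then $\sum_i\lambda_i\{\cX_i\}=0$ in $\kst{k}$.
\end{proposition}

\begin{proof}
Each $G_i$ has a non-zero representation on which $\mu_2$ acts by $\pm 1$, and its dimension is divisible by $\ind\alpha(\xi)$ for every $\overline{G}_i$-torsor $\xi$. So there is a $d$ divisible by all these indices. By Lemmas \ref{lemma:idem}(i) and \ref{lemma:span}, there are universal $\beta_e\in\Lambda$ such that
$$
1=\sum_{e\leq d}\beta_e\,y_e(\alpha)\qquad\text{whenever }\ind\alpha\leq d.
$$
The fibers of $[Y_i/(G_i\circ\GL_e)]\to\cX_i$ have class $y_e(\alpha(\xi))$, so Lemma \ref{lemma:fiber} gives
$$
\{\cX_i\}=\sum_{e\leq d}\beta_e\,\{[Y_i/(G_i\circ\GL_e)]\}.
$$
Now fix $e$, and project to $\B(\GL_e/\mu_2)$ as in \eqref{eq:double}. The fibers are the stacks $\cX_{i,\alpha(\xi)}$, so the hypothesis and Lemma \ref{lemma:fiber} give $\sum_i\lambda_i\{[Y_i/(G_i\circ\GL_e)]\}=0$. Multiply by $\beta_e$ and sum over $e$.
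\end{proof}

\subsection{Hermitian forms over a division algebra}\label{sec:division}

In this subsection $\alpha$ has arbitrary index $d\geq 2$, and we use the notation of (\ref{sec:hermitian}). We begin by diagonalizing.

\begin{lemma}\label{lemma:gram}
We have $N(1,j)=N(0,j+1)$, and for $m\geq 2$
$$
\{N(m,j)\}\equiv\LL^{d^2(m-1)}\{N(m-1,j+1)\}+\bigl(\LL^{d^2(m-1)}-1\bigr)\LL^{s+d^2(m-2)}\{N(m-2,j)\}.
$$
\end{lemma}

\begin{proof}
The first assertion holds by definition. For the second, write
$$
h=\begin{pmatrix}a&v^*\\ v&h'\end{pmatrix},\qquad a\in S,\quad v\in D^{m-1},
$$
where $*$ is the conjugate transpose. The locus where $a$ is neither zero nor invertible is negligible.

If $a$ is invertible, then $h''=h'-va^{-1}v^*$ is hermitian and $\Nrd(h)=\Nrd(a)\Nrd(h'')$. Replacing $h'$ by $h''$ identifies this locus with $D^{m-1}\times N(m-1,j+1)$, which gives the first term.

If $a=0$, then $v$ is unimodular, and the variety of such $v$ has class $\equiv\LL^{d^2(m-1)}-1$. The group $\GL_{m-1}(D)$ acts on this locus by $(v,h',\mu)\mapsto(gv,\,gh'g^*,\,\Nrd(g)\mu)$, and it is transitive on unimodular vectors over every field. Hence all fibers over $v$ are isomorphic to the fiber over the first basis vector. That fiber consists of the matrices
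$$
h=\begin{pmatrix}0&1&0\\ 1&a'&w^*\\ 0&w&h''\end{pmatrix},\qquad a'\in S,\quad w\in D^{m-2},
$$
together with the $s_i$ and $\mu$. Here $\Nrd(h)=(-1)^d\Nrd(h'')=\Nrd(h'')$. Dividing $\mu$ by $c$ identifies the fiber with $S\times D^{m-2}\times N(m-2,j)$, which gives the second term.
\end{proof}

So $\{N(m,0)\}$ is congruent to a universal combination of the $\{X_j\}$, where $j\leq m$ has the same parity as $m$. To compute these, we introduce the varieties
$$
Y^{\pm}=\{(g,\mu)\in\GL_1(D)\times\gm\mid\Nrd(g)=\pm\mu^2\}.
$$

\begin{lemma}\label{lemma:product}
For $j\geq 2$ we have
$$
\{X_j\}\equiv(\LL^d-1)(\LL^s-1)^{j-2}\{Y^{\pm}\}+\gamma\,\{X_{j-2}\},
$$
where the sign is that of $(-1)^{dj/2}$, and $\gamma=(\LL^s-1)^2-(\LL^d-1)(\LL^{d^2}-1)$.
\end{lemma}

\begin{proof}
Let $V$ be the variety of tuples $(g,s_3,\dots,s_j,\mu)$ with $g\in\GL_1(D)$, $s_i\in S^\times$ and
$$
\mu^2=c^j\Nrd(gs_3\cdots s_j).
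$$
By \eqref{eq:c}, translating $g$ and rescaling $\mu$ identifies $V$ with $Y^\pm\times(S^\times)^{j-2}$. Therefore
\begin{equation}\label{eq:v}
\{V\}\equiv(\LL^s-1)^{j-2}\{Y^\pm\}.
\end{equation}
Setting $g=s_1s_2$ defines morphisms $X_j\to V$ and $P=S^\times\times S^\times\to\GL_1(D)$. Let $U\subset\GL_1(D)$ be the open subset where the reduced characteristic polynomial is separable, and let $Z$ be its complement. We denote preimages of $U$ and $Z$ by subscripts.

We first look over $U$. Put $t=s_2^{-1}$, so that $s_1=gt$. Then the fiber of either morphism over a point with coordinate $g$ is the set of invertible elements in the vector space
$$
S_g=\{t\in S\mid gt=t\sigma(g)\}.
$$
To find its dimension we may pass to an algebraic closure, where $W$ becomes a vector space. There $S_g$ is the space of symmetric tensors $t\in W\otimes W$ with $(g\otimes 1)t=(1\otimes g)t$. If $g$ has distinct eigenvalues, these are the tensors that are diagonal in an eigenbasis, so $\dim S_g=d$. The non-zero elements of $S_g$ that are not invertible form a negligible variety. Consequently
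\begin{equation}\label{eq:u}
\{X_{j,U}\}\equiv(\LL^d-1)\{V_U\},\qquad\{P_U\}\equiv(\LL^d-1)\{U\}.
\end{equation}

Now let $g\in Z(K')$, where $D_{K'}$ is a division algebra. Then $K'(g)$ is a field, whose degree $e$ divides $d$. It is separable over $K'$, since the characteristic is not $2$. The reduced characteristic polynomial of $g$ is the $(d/e)$-th power of its minimal polynomial, and it is not separable. So $d/e$ is even, and
$$
\Nrd(g)=\mathrm{N}_{K'(g)/K'}(g)^{d/e}
$$
is a square in $K'$. After rescaling $\mu$, we see that the fibers of $V_Z\to Z$ and of $X_{j,Z}\to P_Z$ over such points are isomorphic to $X_{j-2}$. Hence
\begin{equation}\label{eq:z}
\{X_{j,Z}\}\equiv\{P_Z\}\{X_{j-2}\},\qquad\{V_Z\}\equiv\{Z\}\{X_{j-2}\}.
\end{equation}

Combining \eqref{eq:u} and \eqref{eq:z}, we get
$$
\{X_j\}-(\LL^d-1)\{V\}\equiv\bigl(\{P_Z\}-(\LL^d-1)\{Z\}\bigr)\{X_{j-2}\}.
$$
We do not need to know $\{Z\}$ or $\{P_Z\}$: by the second congruence of \eqref{eq:u}, the expression in parentheses is congruent to
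$$
\{P\}-(\LL^d-1)\{\GL_1(D)\}\equiv\gamma.
$$
Together with \eqref{eq:v}, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:three}
Let $\ind\alpha=d\geq 2$ and $m\geq 1$. There are $a_m,b_m\in\Lambda$, depending only on $d$ and $m$, such that
$$
\{\B_\alpha\SO_{dm}\}\equiv
\begin{cases}
a_m\{Y^+\}+b_m&\text{if $m$ is even,}\\
a_m\{Y^{\pm}\}+b_m\{X_1\}&\text{if $m$ is odd,}
\end{cases}
$$
where the sign in the second line is that of $(-1)^{d/2}$. We can take $a_1=0$, with $b_1$ and $a_3$ units of $\Lambda$.
\end{proposition}

\begin{proof}
The formula follows from \eqref{eq:quot}, \eqref{eq:gl} and Lemmas \ref{lemma:gram} and \ref{lemma:product}. For the last assertion, $N(1,0)=X_1$, and the coefficient of $\{Y^\pm\}$ in the resulting expression for $\{N(3,0)\}$ is $\LL^{3d^2}(\LL^d-1)(\LL^s-1)$.
\end{proof}

\subsection{Algebras of index $2$ and $4$}

It remains to understand $X_1$ and $Y^\pm$.

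\begin{lemma}\label{lemma:two}
If $d=2$, then $\{X_1\}\equiv 0$ and $\{Y^+\}\equiv(\LL-1)(\LL^3+1)$.
\end{lemma}

\begin{proof}
A point of $X_1$ is a twisted torsor under $\SO_2\cong\gm$, that is, a twisted line bundle. So $\alpha$ splits at that point, and $X_1$ is negligible.

Write $g=t+q$, with $t$ a scalar and $q$ a pure quaternion. The equation $\Nrd(g)=\mu^2$ becomes $(\mu-t)(\mu+t)=\Nrd(q)$. Distinguishing whether $\mu-t$ vanishes or not, we find that its solutions in $D\times\bA^1$ have class
$$
(\LL-1)\LL^3+\LL\cdot\{q\mid\Nrd(q)=0\}\equiv(\LL-1)\LL^3+\LL.
$$
The solutions with $\mu=0$ are the origin and a negligible variety, so we subtract $1$.
\end{proof}

The variety $Y^-$ occurs only for $d=2$. It is isomorphic to $Y^+$ if $-1$ is a square in $k$. To cover all fields, we treat it after letting $\alpha$ vary. Let $T=\{g\in\GL_2\mid\det g=-1\}$, with the conjugation action, and put
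$$
\cT=[T/(\GL_2/\mu_2)].
$$
For $d=2$, the map $(g,\mu)\mapsto(g/\mu,\mu)$ identifies $Y^-$ with $\{g\mid\Nrd(g)=-1\}\times\gm$. Thus
\begin{equation}\label{eq:t}
\{Y^-\}\equiv(\LL-1)(\LL^4-1)\{\cT_\alpha\}.
\end{equation}

\begin{lemma}\label{lemma:t}
We have $\{\cT\}=(\LL-1)^{-1}$ in $\kst{k}$.
\end{lemma}

\begin{proof}
Since $\GL_2/\mu_2\cong\PGL_2\times\gm$, we must show that $\{[T/\PGL_2]\}=1$. Consider the trace map to $\bA^1$. For $t\in K$, let $E=K[x]/(x^2-tx-1)$. We claim that the fiber over $t$ has class
\begin{equation}\label{eq:e}
(\LL-1+\{\Spec E\})\,(\LL^2-1)^{-1}.
\end{equation}

If $E$ is \'etale, the fiber is the classifying stack of the centralizer of the companion matrix. This is the torus $\mathrm{R}_{E/K}\gm/\gm$, which is isomorphic to the kernel of the norm $\mathrm{R}_{E/K}\gm\to\gm$. As $\mathrm{R}_{E/K}\gm$ is special, the fiber has class
$$
(\LL-1)\{\mathrm{R}_{E/K}\gm\}^{-1}=(\LL+1-\{\Spec E\})^{-1}.
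$$
This equals \eqref{eq:e}, because $\{\Spec E\}^2=2\{\Spec E\}$.

If $E$ is not \'etale, the fiber is the quotient of the nilpotent cone by $\PGL_2$. Its class is $\{\B\PGL_2\}+\{\B\ga\}=\LL(\LL^2-1)^{-1}$, which is again \eqref{eq:e}.

The curve $x^2-tx-1=0$ is isomorphic to $\gm$. So Lemma \ref{lemma:fiber} gives
$$
\{[T/\PGL_2]\}=\bigl((\LL-1)\LL+(\LL-1)\bigr)(\LL^2-1)^{-1}=1,
$$
as required.
\end{proof}

\begin{lemma}\label{lemma:four}
If $d=4$, then
$$
\{X_1\}\equiv(\LL-1)\{\Gr(3,6)\},\qquad\{Y^+\}\equiv(\LL-1)\prod_{i=1}^5(\LL^i+1).
$$
\end{lemma}

\begin{proof}
We use the exceptional isomorphism $A_3=D_3$ (see \cite[\S 15.D]{KMRT}). The Pfaffian is a non-degenerate quadratic form $\varphi$ on the $6$-dimensional $K$-vector space $\bigwedge^2W$; it is an Albert form of $D$. A non-zero isotropic vector determines a twisted subbundle of $W$ of rank $2$. Hence a variety is negligible if $\varphi$ is isotropic at each of its points.

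A point of $X_1$ is an oriented symmetric form on $W$. The $(+1)$-eigenspace of its Hodge star is a $3$-dimensional subspace of $\bigwedge^2W$ on which $\varphi$ is non-degenerate. This defines a morphism from $X_1$ to the open subset $\Gr^\circ\subset\Gr(3,6)$ of such subspaces. We claim that it is a torsor for the action $(s_1,\mu)\mapsto(ts_1,t^2\mu)$ of $\gm$.

This can be checked over an algebraic closure. There $\GL_4/\mu_2$ acts on $\bigwedge^2W$ as $\gm\cdot\SO_6$. It acts transitively on $X_1=\GL_4/\SO_4$, with stabilizer $\SO_3\times\SO_3$. By Witt's theorem it also acts transitively on $\Gr^\circ$, with stabilizer $\gm\times\SO_3\times\SO_3$. This proves the claim. A degenerate subspace contains an isotropic vector in its radical, so the complement of $\Gr^\circ$ is negligible, and the first formula follows.

For the second, $Y^+$ is an algebraic group, and $(g,\mu)\mapsto\mu^{-1}\bigwedge^2g$ is a homomorphism $Y^+\to\SO(\varphi)$. Its kernel is $\{(t,t^2)\}\cong\gm$, and it is surjective for dimension reasons. So $\{Y^+\}=(\LL-1)\{\SO(\varphi)\}$.

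Let $\psi=\langle a\rangle\perp\psi'$ be a subform of $\varphi$ of dimension $i+1\geq 2$, and let $\Sigma$ be the affine quadric $\psi=a$. By Witt's theorem, every fiber of the orbit map $\SO(\psi)\to\Sigma$ is isomorphic to $\SO(\psi')$. Hence $\{\SO(\psi)\}=\{\Sigma\}\{\SO(\psi')\}$. Denote by $Q_\psi$ the projective quadric of $\psi$. The projective closure of $\Sigma$ is the quadric of $\langle a,-a\rangle\perp\psi'$, so
$$
\{\Sigma\}=1+\LL^i+\LL\{Q_{\psi'}\}-\{Q_\psi\}\equiv 1+\LL^i.
$$
The second formula follows by induction on the dimension of $\psi$.
\end{proof}

\subsection{Putting everything together}

Let $\cM$ be the $\Lambda$-module of families spanned by $y_1$, $y_2$, $y_4$ and $\{\cT_\alpha\}$. By Lemma \ref{lemma:span}, it contains $\varepsilon_1$, $\varepsilon_2$ and $\varepsilon_4$.

\begin{proposition}\label{prop:low}
For every even $n$ and for $d=1,2,4$, the family $\varepsilon_d\{\B_\alpha\SO_n\}$ lies in $\cM$, with universal coefficients.
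\end{proposition}

\begin{proof}
By Lemma \ref{lemma:idem}(iii), a congruence between families that holds for all $\alpha$ of index $d$ becomes an equality after multiplication by $\varepsilon_d$.

For $d=1$ the statement thus follows from Proposition \ref{prop:so}. If $d\nmid n$, then $\B_\alpha\SO_n$ is negligible in index $d$, because the index divides $n$ at each of its points. So we may assume that $n=dm$ with $d=2$ or $4$.

If $d=4$, or if $d=2$ and $m$ is even, then $\{\B_\alpha\SO_n\}$ is congruent to a universal element of $\Lambda$, by Proposition \ref{prop:three} and Lemmas \ref{lemma:two} and \ref{lemma:four}. Hence $\varepsilon_d\{\B_\alpha\SO_n\}\in\Lambda\varepsilon_d$.

If $d=2$ and $m$ is odd, then Proposition \ref{prop:three}, Lemma \ref{lemma:two} and \eqref{eq:t} show that $\varepsilon_2\{\B_\alpha\SO_n\}$ is a universal multiple of $\varepsilon_2\{\cT_\alpha\}$. The index is at most $2$ at each point of $\cT_\alpha$, so $\eta_4\{\cT_\alpha\}=0$. For $\alpha=0$ we have $\{\cT_\alpha\}=\{T\}\{\GL_2\}^{-1}=(\LL-1)^{-1}$. Therefore
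$$
\varepsilon_2\{\cT_\alpha\}=\{\cT_\alpha\}-(\LL-1)^{-1}\varepsilon_1,
$$
and this lies in $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $8\nmid n$, the index is at most $4$ at each point of $\B_\alpha\SO_n$. Hence $\eta_8\{\B_\alpha\SO_n\}=0$, that is,
$$
\{\B_\alpha\SO_n\}=(\varepsilon_1+\varepsilon_2+\varepsilon_4)\{\B_\alpha\SO_n\}.
$$
By Proposition \ref{prop:low}, there are universal $\lambda_1,\lambda_2,\lambda_4,\lambda\in\Lambda$ such that
$$
\{\B_\alpha\SO_n\}=\sum_{d=1,2,4}\lambda_d\{\B_\alpha\GL_d\}+\lambda\{\cT_\alpha\}
$$
for all $K$ and $\alpha$. Proposition \ref{prop:integrate} now gives
$$
\{\B\PSO_n\}=\sum_{d=1,2,4}\lambda_d\{\B(\GL_d/\mu_2)\}+\lambda\{\cT\}.
$$
By Corollary \ref{cor:small} and Lemma \ref{lemma:t}, the right-hand side is a universal element of $\Lambda$. By Proposition \ref{prop:count}, this element is $p_{\PSO_n}^{-1}$.
\end{proof}

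\section{On the class of $\B\PSO_n$ for $n$ divisible by $8$}

The results of (\ref{sec:setup}) and (\ref{sec:division}) hold in every index. They show that the odd part of $n$ contributes nothing new beyond the values $1$ and $3$.

\begin{theorem}\label{thm:reduction}
Let $n=2^rm$, with $m$ odd and $r\geq 3$. Then $\{\B\PSO_n\}$ is a universal $\Lambda$-linear combination of $1$ and of the classes
$$
\{\B\PSO_d\},\ \{\B\PSO_{3d}\}\quad(8\leq d\leq 2^r),\qquad\{\B(\SL_d/\mu_2)\}\quad(8\leq d<2^r),
$$
where $d$ runs over powers of $2$.
\end{theorem}

\begin{proof}
Write $z_N=\{\B_\alpha\SO_N\}$ for even $N$. Let $\cM'$ be the $\Lambda$-module spanned by $\cM$, by $z_d$ and $z_{3d}$ for $8\leq d\leq 2^r$, and by $y_d$ for $8\leq d<2^r$. By Lemma \ref{lemma:span}, it contains $\varepsilon_d$ for all $d<2^r$. We show by induction on $d\leq 2^r$ that
$$
\varepsilon_dz_N\in\cM'\quad\text{for every even $N$ not divisible by $2^{r+1}$,}
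$$
with universal coefficients.

For $d\leq 4$ this is Proposition \ref{prop:low}. Let $d\geq 8$. We have $\eta_{2d}z_d=\eta_{2d}z_{3d}=0$, so the families
$$
\varepsilon_dz_d=z_d-\sum_{e<d}\varepsilon_ez_d,\qquad\varepsilon_dz_{3d}=z_{3d}-\sum_{e<d}\varepsilon_ez_{3d}
$$
lie in $\cM'$ by the inductive hypothesis.

If $d\nmid N$, then $\varepsilon_dz_N=0$. Otherwise we apply Proposition \ref{prop:three} in index $d$, where all the signs are positive. Since $a_1=0$ and $b_1$, $a_3$ are units, $\{X_1\}$ and $\{Y^+\}$ are congruent to universal combinations of $z_d$ and $z_{3d}$. So $\varepsilon_dz_N$ is a universal combination of $\varepsilon_dz_d$, $\varepsilon_dz_{3d}$ and $\varepsilon_d$. The last of these is needed only if $N/d$ is even, and in that case $d<2^r$. This completes the induction.

It follows that $z_n=\sum_{d\leq 2^r}\varepsilon_dz_n$ lies in $\cM'$. We conclude by Proposition \ref{prop:integrate}, together with Corollary \ref{cor:small}, Lemma \ref{lemma:t} and \eqref{eq:sl}.
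\end{proof}

\begin{corollary}\label{cor:reduction}
Let $r\geq 3$. Suppose that $\{\B G\}=\{G\}^{-1}$ in $\kst{k}$ for the groups $\PSO_d$, $\PSO_{3d}$ and $\SL_d/\mu_2$ listed in Theorem \ref{thm:reduction}. Then the same formula holds for $\PSO_n$, for every even $n\geq 4$ not divisible by $2^{r+1}$.

In particular, the formula holds for all $\PSO_n$ with $16\nmid n$ if and only if it holds for $\PSO_8$ and $\PSO_{24}$.
\end{corollary}

\begin{proof}
For $8\nmid n$ this is Theorem \ref{thm:main}. Otherwise, Theorem \ref{thm:reduction} gives a universal relation $\{\B\PSO_n\}=\lambda+\sum_i\lambda_i\{\B G_i\}$, with the $G_i$ in the list. By assumption, the right-hand side equals $\lambda+\sum_i\lambda_i\,p_{G_i}^{-1}$ over $k$. By Proposition \ref{prop:count}, this is $p_{\PSO_n}^{-1}$.
\end{proof}

\begin{remark}
The hypothesis $8\nmid n$ in Theorem \ref{thm:main} is needed for Corollary \ref{cor:small} and Lemmas \ref{lemma:two} and \ref{lemma:four}, which rely on exceptional isomorphisms in degrees $2$ and $4$. We have no substitute for them in degree $8$. By the proof of Theorem \ref{thm:reduction}, the next case depends only on the varieties $X_1$ and $Y^+$ of an algebra of degree $8$ and exponent $2$.
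\end{remark}

\end{document}
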